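\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\PP}{\mathcal P}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\dV}{{\rm d_V}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator*{\Av}{Av}

\begin{document}

\title[Sharp stability for unconditional convex bodies]{Sharp dimension dependence in the stability of the reverse Blaschke--Santal\'o inequality for unconditional convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among unconditional convex bodies in $\R^n$, the volume product is smallest exactly at the Hanner polytopes. We determine how the stability of this fact, measured by the volume of the symmetric difference, depends on the dimension. If the volume product of an unconditional body is $(1+\delta)4^n/n!$, then the body and its polar agree with a Hanner polytope and its polar up to a fraction $Cn^3\delta$ of their volumes, where $C$ is an absolute constant. The factor $n^3$ is optimal, even if all linear images of Hanner polytopes are allowed.
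\end{abstract}

\maketitle

\section{Introduction}

We write $\ip xy$ for the scalar product in $\R^n$. The symbol $|A|$ means the volume of a convex set in its affine hull, or the cardinality of a finite set. A convex body $K$ is \emph{symmetric} if $K=-K$, and \emph{unconditional} if it is invariant under all changes of signs of the coordinates. The \emph{polar} and the \emph{volume product} of a symmetric body are
$$K^\circ=\{y:\ip xy\le1\text{ for all }x\in K\},\qquad \PP(K)=|K||K^\circ|.$$
A \emph{Hanner polytope} is a symmetric segment, or the $\ell_1$ or $\ell_\infty$ sum of two Hanner polytopes lying in complementary subspaces. This class is closed under polarity and invertible linear maps, and its $n$-dimensional members have volume product $4^n/n!$. We call
$$\delta(K)=\frac{n!}{4^n}\,\PP(K)-1$$
the \emph{deficit} of $K$.

Mahler \cite{Ma} conjectured that $\delta(K)\ge0$ for every symmetric body, a statement also known as the reverse Blaschke--Santal\'o inequality. Saint-Raymond \cite{SR} proved it for unconditional bodies, and Meyer \cite{Me} and Reisner \cite{R87} showed that in this class only Hanner polytopes have deficit zero. Iriyeh and Shibata \cite{IS} settled the case $n=3$. A recent preprint of OpenAI \cite{OA} gives a proof in all dimensions, with the same equality cases; we do not use it. See \cite{FMZ} for a survey.

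The next question is what a body of small deficit looks like. Hanner polytopes are strict local minimizers in the Banach--Mazur distance \cite{NPRZ,Ki}, and stability theorems were proved for zonoids \cite{BH}, in the plane \cite{BMMR} and in dimension three \cite{FHMRZ}. The starting point of this paper is the theorem of Kim and Zvavitch \cite{KZ}: an unconditional body of small deficit is within Banach--Mazur distance $1+c(n)\delta(K)$ of a Hanner polytope. Their proof is an induction on the dimension, and neither $c(n)$ nor the admissible size of the deficit is specified. So it leaves open how small the deficit must be, in high dimension, before the Hanner structure appears.

We study this question for the distance
$$\dV(K,L)=\frac{|K\triangle L|}{|K\cup L|}.$$
The symmetric difference is the usual measure in quantitative isoperimetry, where stability constants polynomial in $n$ were obtained in \cite{FMP}. In Section 2 we prove a linear estimate with a polynomial constant and no smallness assumption.

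\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that for every $n$ and every unconditional convex body $K\subset\R^n$ there is an unconditional Hanner polytope $H$ with
$$\dV(K,H)+\dV(K^\circ,H^\circ)\le Cn^3\,\delta(K).$$
\end{theorem}

In Section 3 we show that the exponent $3$ cannot be lowered.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ such that for all large $n$ some unconditional polytope $K\subset\R^n$ satisfies
$$\delta(K)=\frac1{n(n-1)(n-2)(n-3)}\qquad\text{and}\qquad \dV(K,H)\ge\frac cn$$
for every Hanner polytope $H\subset\R^n$, unconditional or not.
\end{theorem}

Thus the best constant in the unconditional class has order exactly $n^3$, and no smaller order is possible for general symmetric bodies. Whether a polynomial bound holds for all symmetric bodies is not decided here. Theorem \ref{thm:main} also gives a stability form of Sidorenko's inequality $e(P)e(P')\ge n!$ for the numbers of linear extensions of a two-dimensional poset and its conjugate \cite{Si,BBS}. If $e(P)e(P')\le(1+\delta)n!$, then the chain polytope of $P$ is within distance $Cn^3\delta$ of the chain polytope of a series-parallel poset.

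We use Meyer's decomposition into pyramids \cite{Me} and, as in \cite{KZ}, the description of Hanner polytopes by graphs \cite{R91,Se}. The new point is to avoid passing from one dimension to the next, which multiplies errors. We iterate Meyer's decomposition along a random ordering of the coordinates and compare averaged normal vectors of $K$ and $K^\circ$ directly. The planar sections of $K$ define a graph, and the typical normal vectors turn out to be almost supported on its cliques and independent sets. Unlike in \cite{KZ}, this graph may contain induced paths on four vertices. We count them with suitable weights and remove them at a controlled cost in volume. (For a removal lemma for such paths in the dense, unweighted setting, see \cite{AF}.)

\section{Stability in volume for unconditional convex bodies}

Let $e_1,\dots,e_n$ be the standard basis and $[n]=\{1,\dots,n\}$. After a diagonal transformation we may assume $B_1^n\subset K\subset B_\infty^n$. We shall find $H$ among the finitely many \emph{standard} Hanner polytopes, those built from the segments $[-e_i,e_i]$. So, by approximation, we may assume that the norms $\varphi$ of $K$ and $\varphi^*$ of $K^\circ$ are $C^1$ away from the origin. Put $\delta=\delta(K)$ and
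$$A=K\cap\R^n_+,\qquad A^*=K^\circ\cap\R^n_+ .$$
These sets lie in $[0,1]^n$, and a point of either set stays in it when its coordinates are decreased towards $0$. On $\R^n_+$ we have $\nabla\varphi\in A^*$ and $\nabla\varphi^*\in A$. Every statement below has a \emph{dual} version, obtained by exchanging $K$ and $K^\circ$. The symbol $\Av$ denotes an average over a finite set.

For $S\subset[n]$ with $|S|=k$, let $\R^S_+$ be the corresponding face of $\R^n_+$. We write $S-i$ and $S+j$ for $S\setminus\{i\}$ and $S\cup\{j\}$. Define
$$f(S)=\int_{\R^S_+}e^{-\varphi},\qquad g(S)=\int_{\R^S_+}e^{-\varphi^*},\qquad \rho(S)=\frac{f(S)g(S)}{k!},$$
with $f(\emptyset)=g(\emptyset)=1$. Then $f(S)=k!\,|A\cap\R^S_+|$ and $\rho([n])=1+\delta$. Let $m_S$ be the measure on $\R^S_+$ with density $g(S)e^{-\varphi}/k!$, which has mass $\rho(S)$. Meyer's points are
$$a^S=\sum_{i\in S}\frac{f(S-i)}{f(S)}e_i,\qquad b^S=\sum_{i\in S}\frac{g(S-i)}{g(S)}e_i .$$
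Since $\rho(S)a^S=\int\nabla\varphi\,dm_S$, we have $a^S\in A^*$, and dually $b^S\in A$. Moreover
\begin{equation}\label{eq:ab}
a^S_ib^S_i=\frac{\rho(S-i)}{k\rho(S)},\qquad
\gamma(S):=\rho(S)-\Av_{i\in S}\rho(S-i)=\rho(S)\big(1-\ip{a^S}{b^S}\big)\ge0 .
\end{equation}
In particular $\rho\ge1$. For an ordering $\pi$ we denote by $S_l=\{\pi_1,\dots,\pi_l\}$ its initial segments. If $\pi$ is a uniformly random ordering of $[n]$, then by \eqref{eq:ab} the sequence $\rho(S_n)-1,\dots,\rho(S_1)-1$ is a nonnegative supermartingale that starts at $\delta$. Hence
\begin{equation}\label{eq:mart}
\E\rho(S_l)-1\le\delta,\qquad\sum_l\E\gamma(S_l)=\delta,\qquad
\Pb\big(\max_l\rho(S_l)-1>s\big)\le\delta/s .
\end{equation}

Let $t,t_1,t_2,\dots$ be independent exponential variables of mean $1$. For an ordering $\pi$ of $S$ put
$$X_\pi=\sum_{l=1}^kt_lb^{S_l},\qquad u_\pi=\E\nabla\varphi(X_\pi)\in A^*,\qquad D_\pi=\E\Big(\sum_{l=1}^kt_l-\varphi(X_\pi)\Big)\ge0 .$$
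The dual objects are denoted by $v_\pi\in A$ and $D^*_\pi$. The vectors $u_\pi,v_\pi$ are supported on $S$. Finally, for $j\notin T$ put
$$\Delta_S(x,t)=\varphi(x)+t-\varphi(x+tb^S)\ge0,\qquad\kappa(T,j)=\int\E\Delta_{T+j}(x,t)\,dm_T(x).$$

\begin{lemma}\label{lm:order}
Let $\pi$ run over the orderings of $S$.
\begin{enumerate}
\item[(i)] $\Av_\pi D_\pi\le\rho(S)-1$ and $\Av_{j\in S}\kappa(S-j,j)\le\gamma(S)$. Moreover,
\begin{equation}\label{eq:rem}
\rho(S)a^S-\Av_\pi u_\pi\in(\rho(S)-1)A^* .
\end{equation}
\item[(ii)] $1-\ip{u_\pi}{b^{S_l}}\le D_\pi$ for every $l$, and $D_\pi$ does not decrease when $\pi$ is extended.
\item[(iii)] Let $j\notin T\ne\emptyset$, let $\sigma$ run over the orderings of $T$, and let $\sigma j$ be $\sigma$ followed by $j$. Then, for every $v\in A\cap\R^T_+$,
\begin{align*}
\Av_\sigma\big(1-\ip{u_{\sigma j}}{b^{T+j}}\big)&\le\Av_\sigma(D_{\sigma j}-D_\sigma)\le\kappa(T,j),\\
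\Av_\sigma\big(1-\ip{u_{\sigma j}}{v}\big)&\le\rho(T)\big(1-\ip{a^T}v\big)+\kappa(T,j).
\end{align*}
\end{enumerate}
\end{lemma}

\begin{proof}
The cones $\R_+^{S-i}+\R_+b^S$, $i\in S$, tile $\R^S_+$, and on the $i$-th of them the map $(x,t)\mapsto x+tb^S$ has Jacobian $b^S_i$. Therefore, for $F\ge0$,
$$\int F\,dm_S=\Av_{i\in S}\int\E\big[F(x+tb^S)e^{\Delta_S(x,t)}\big]\,dm_{S-i}(x).$$
Since $e^\Delta\ge1$, induction shows that $m_S$ dominates the average of the laws of the $X_\pi$. The difference has mass $\rho(S)-1$, which gives \eqref{eq:rem}. Taking $F=1$ and using $e^\Delta\ge1+\Delta$ gives the bound for $\kappa$. Next, $D_{\sigma j}-D_\sigma=\E\Delta_{T+j}(X_\sigma,t)$ is nonnegative, and by the domination its average over $\sigma$ is at most $\kappa(T,j)$. Induction now gives $\Av_\pi D_\pi\le\rho(S)-1$.

For a nonnegative Lipschitz function $h$ we have $\E h'(t)=\E h(t)-h(0)\le\E h(t)$. Applied to $\sum t_l-\varphi(X_\pi)$ as a function of $t_l$, this gives (ii). Applied to $\Delta_{T+j}(X_\sigma,t)$, it gives the first inequality in (iii).

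For the last inequality write $\Delta=\Delta_{T+j}$. By the domination, its left side is at most
$$\int\E\big(1-\ip{\nabla\varphi(x+tb^{T+j})}v\big)\,dm_T=\rho(T)\big(1-\ip{a^T}v\big)+\int\E\ip{\nabla_x\Delta}v\,dm_T .$$
Integrate by parts on $\R^T_+$. The boundary terms are nonpositive, so the last integral is at most $\int\E\Delta\,\ip{\nabla\varphi}v\,dm_T\le\kappa(T,j)$.
\end{proof}

From \eqref{eq:rem} and its dual we get, for $u\in A^*$ and orderings $\pi,\sigma$ of $S$,
\begin{equation}\label{eq:test}
\Av_\sigma\big(1-\ip u{v_\sigma}\big)\le\rho(S)\big(1-\ip u{b^S}\big),\qquad
\Av_{\pi,\sigma}\big(1-\ip{u_\pi}{v_\sigma}\big)\le\rho(S)\gamma(S).
\end{equation}
We shall often restrict such an average of nonnegative terms to a fraction $\lambda$ of the orderings. This increases it at most by the factor $1/\lambda$.

Since $\dV\le1$, it suffices to prove Theorem \ref{thm:main} when
\begin{equation}\label{eq:small}
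\delta\le10^{-5}n^{-3},
\end{equation}
and we assume this from now on. Put $\eta=15n^2\delta$, so that $n\eta\le1/6$.

\begin{lemma}\label{lm:pairs}
For $i\ne j$, exactly one of the numbers $f(\{i,j\})$, $g(\{i,j\})$ is at most $1+\eta$, and the other is at least $2/(1+\eta)$.
\end{lemma}

\begin{proof}
Write $f,g,\rho$ for the values at $\{i,j\}$. Then $f,g\in[1,2]$, $fg\ge2$, and $\rho-1\le\binom n2\delta$ by \eqref{eq:mart}. Let $u,v,D,D^*$ belong to the ordering $(i,j)$, so that $D,D^*\le2(\rho-1)$. Since $b^{\{i\}}=e_i$ and $b^{\{i,j\}}=(e_i+e_j)/g$, Lemma \ref{lm:order}(ii) gives $u_i\ge1-D$ and $u_j\ge g-1-2D$. The dual inequalities hold for $v$, and $u_jv_j\le1-u_iv_i\le D+D^*$. Hence
$$(f-1)(g-1)\le3(D+D^*)\le12(\rho-1).$$
As $\max(f,g)\ge\sqrt2$, we get $\min(f,g)\le1+30(\rho-1)\le1+\eta<\sqrt2$.
\end{proof}

Define a graph $G$ on $[n]$ by putting $i\sim j$ when $f(\{i,j\})\le1+\eta$. Duality replaces $G$ by its complement. Testing against $a^{\{i,j\}}$ and $b^{\{i,j\}}$, we obtain
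\begin{equation}\label{eq:pairs}
v_i+v_j\le1+\eta\quad(v\in A,\ i\sim j),\qquad u_i+u_j\le1+\eta\quad(u\in A^*,\ i\not\sim j,\ i\ne j).
\end{equation}

We now recall the link between graphs and Hanner polytopes. By a \emph{path} we always mean an induced path on four vertices. The path-free graphs are those obtained from single vertices by disjoint unions and joins \cite{Se}. To such a graph corresponds a standard Hanner polytope $H$, where $H\cap\R^n_+$ is the convex hull of the indicator vectors of the independent sets, and $H^\circ\cap\R^n_+$ is that of the cliques \cite{R91}.

Given a graph and an ordering $\pi$ of a set $S$ of its vertices, say that $y$ \emph{excludes} $j$ if $y$ precedes $j$, $y\sim j$, and every neighbor of $y$ that precedes $y$ is a neighbor of $j$. Let $I_\pi$ be the set of elements of $S$ that are not excluded by any vertex. Let $C_\pi$ be the corresponding set for the complementary graph.

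In a path-free graph, $I_\pi$ is the independent set $I$ chosen greedily along $\pi$, and every $j\notin I$ is excluded by a member of $I$. Indeed, if $y$ excludes $j$, then $y$ or an earlier neighbor of $y$ lies in $I$, so $j\notin I$. Conversely, let $j\notin I$ and let $y$ be its first neighbor in $I$. If some $m$ before $y$ had $m\sim y$ and $m\not\sim j$, then $m$ would have an earlier neighbor $c\in I$, and $c,m,y,j$ would be a path.

The next lemma is the main estimate. It does not require $G$ to be path-free.

\begin{lemma}\label{lm:excl}
Let $1\le k\le n$, and let $\pi$ be a uniformly random ordering of a uniformly random $k$-element set $S$. Then, for the graph $G$,
$$\E\sum_{j\in S\setminus I_\pi}a^S_j(v_\pi)_j\le23n^2\delta .$$
\end{lemma}

\begin{proof}
Write $v=v_\pi$. The sum never exceeds $\ip{a^S}v\le1$. By \eqref{eq:mart}, at the cost of $4n^2\delta$ we may therefore assume that $\rho(S_l)-1\le1/(4n^2)$ for all $l$.

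Let $j\in S\setminus I_\pi$, and let $y=\pi_l$ be the first vertex that excludes $j$. Put $T=S_l$, $R=T+j$ and $\kappa=\kappa(T,j)$. Note that $y$ is determined by $(T,j)$: it is the only neighbor of $j$ in $T$ whose neighbors in $T$ are all adjacent to $j$, since another such vertex would exclude $j$ earlier. Let $z$ and $d=d(T,j)$ be the averages of $v_\sigma$ and $D^*_\sigma$ over the orderings $\sigma$ of $R$ that begin with $j$. We claim that
\begin{equation}\label{eq:vj}
v_j\le4nD^*_\pi+Y(T,j),\qquad Y(T,j)=12l^2\kappa+2ld+\rho(R)-1 .
\end{equation}
This is trivial if $\rho(R)>2$, so let $\rho(R)\le2$.

Let $w\in A^*$ be the average of $u_{\sigma j}$ over the orderings $\sigma$ of $T$ that begin with $y$. By Lemma \ref{lm:order},
$$1-z_j\le d,\qquad1-w_y\le l\big(\rho(T)-1+\kappa\big),\qquad1-\ip w{b^R}\le l\kappa .$$
The last inequality and \eqref{eq:test} give $1-\ip wz\le(l+1)\rho(R)\,l\kappa\le4l^2\kappa$.

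Take $m\in T$. If $m\sim j$, then $z_m\le\eta+d$ by \eqref{eq:pairs}. Otherwise $m\ne y$ and $m\not\sim y$, so $w_m\le\eta+1-w_y$. Therefore
$$w_j\ge w_jz_j=\ip wz-\sum_{m\in T}w_mz_m\ge\frac12-5l^2\kappa-ld .$$
Let $v'$ be the restriction of $v$ to $T$. The dual of Lemma \ref{lm:order}(ii) gives $1-\ip{a^T}{v'}\le D^*_\pi$. Using $\ip wv\le1$ and Lemma \ref{lm:order}(iii), we get
$$w_jv_j\le1-\ip w{v'}\le l(2D^*_\pi+\kappa).$$
The last two displays imply \eqref{eq:vj}.

Now sum \eqref{eq:vj} over $j$, using $a_j^S\le1$. The first term contributes at most $4n^2\delta$ to the expectation. A given pair $(T,j)$ with $|T|=l$ occurs only if $S_l=T$ and $\pi_l$ is the vertex $y$ determined by $(T,j)$. This has probability at most $1/\big(l\binom nl\big)$. By Lemma \ref{lm:order}(i) and \eqref{eq:mart}, the second term thus contributes at most
$$\sum_{l=1}^{n-1}\frac nl\Av_{|T|=l,\ j\notin T}Y(T,j)\le\sum_{l=1}^{n-1}\frac nl\Big(12l^2\,\E\gamma(S_{l+1})+(2l+1)\delta\Big)\le15n^2\delta ,$$
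where $S_{l+1}$ is a uniformly random set of size $l+1$.
\end{proof}

To deal with the paths of $G$ we use Gallai's modular decomposition \cite{Ga}. A \emph{module} is a set of vertices such that every other vertex is adjacent to all or none of it. A graph on at least four vertices is \emph{prime} if its only nonempty modules are the singletons and the whole set. Gallai's theorem gives a rooted tree whose nodes are modules of $G$, with root $[n]$ and the singletons as leaves. The children of each internal node $\nu$ partition $\nu$, and the quotient graph $\Gamma_\nu$ on these children is complete, edgeless or prime.

If $Q$ is a path and $\nu(Q)$ is the smallest node containing it, then $Q$ meets four different children of $\nu(Q)$, and the quotient at $\nu(Q)$ is prime. Let $p_\nu$ be the number of paths $Q$ with $\nu(Q)=\nu$.

\begin{lemma}\label{lm:paths}
$\displaystyle\sum_\nu\frac{p_\nu}{|\nu|}\le400\,n^3\delta$.
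\end{lemma}

\begin{proof}
For a node $\nu$ of size $W\ge4$ put $N=\lfloor(n-4)/(2W)\rfloor$, and call $l$ \emph{admissible} for $\nu$ if $N/2\le l-4\le N$. There are at least $(N+1)/2\ge n/(6W)$ admissible values, and the sum of $1/(l-1)$ over them is at most $1$. Let $\lambda_l=\binom l2^{-1}$. For a set $R$ of size $l\ge4$, let $\mathcal Q(R)$ consist of the paths $Q$ such that $R\cap\nu(Q)=Q$ and $l$ is admissible for $\nu(Q)$. These paths are pairwise disjoint.

Let $Q\in\mathcal Q(R)$ have consecutive vertices $p,q,r,s$. Let $u^Q,d_Q$ be the averages of $u_\pi,D_\pi$ over the orderings of $R$ whose first two elements form $\{q,r\}$. Let $v^Q,d_Q^*$ be the averages of $v_\pi,D^*_\pi$ over those whose first two elements form $\{p,s\}$. Each family is a fraction $\lambda_l$ of all orderings. By Lemmas \ref{lm:order}(ii) and \ref{lm:pairs},
$$u^Q_q,\,u^Q_r\ge1-2d_Q-2\eta,\qquad v^Q_p,\,v^Q_s\ge1-2d^*_Q-2\eta .$$
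Since $Q$ is a module of the graph induced on $R$, every $m\in R$ is a non-neighbor of one of $q,r$, distinct from it, or a neighbor of one of $p,s$. So \eqref{eq:pairs} gives $\ip{u^Q}{v^Q}\le l(3\eta+2d_Q+2d_Q^*)$, whence
\begin{equation}\label{eq:Q}
\frac{\lambda_l^2}2\le\lambda_l^2\big(1-\ip{u^Q}{v^Q}\big)+2l\lambda_l^2\,(d_Q+d_Q^*).
\end{equation}
We sum \eqref{eq:Q} over $Q\in\mathcal Q(R)$, put $R=S_l$ for a random ordering $\pi$ of $[n]$, take the expectation, and sum over $l\ge4$.

If $l$ is admissible for $\nu(Q)$, a union bound gives $\Pb(S_l\cap\nu(Q)=Q)\ge l(l-1)(l-2)(l-3)/(2n^4)$. Also $l(l-1)(l-2)(l-3)\lambda_l^2\ge2/3$. So the left sides add up to at least $\sum_\nu p_\nu/(36n^3|\nu|)$.

For fixed $R$, the first terms on the right add up to at most $2\gamma(R)$ if $\rho(R)\le2$, by \eqref{eq:test}. Otherwise they add up to at most $l\lambda_l^2\le l\lambda_l^2(\rho(R)-1)$. By \eqref{eq:mart} their total is at most $3\delta$.

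Finally, let $\mu$ be the smallest node containing $\pi_1,\pi_2$. If these are the middle vertices of $Q$, then $\mu=\nu(Q)$. Since $2l\lambda_l=4/(l-1)$ and $D$ grows under extension, the terms with $d_Q$ have total at most
$$\E\Big[D_\pi\sum_{l\text{ admissible for }\mu}\frac4{l-1}\Big]\le4\delta ,$$
where the sum is empty if $|\mu|<4$. The same holds for $d_Q^*$. Thus $\sum_\nu p_\nu/|\nu|\le36\cdot11\,n^3\delta$.
\end{proof}

By \eqref{eq:small} we have $p_\nu\le|\nu|/8$ for every $\nu$. This forces a simple structure on the prime quotients. The first paragraph of the next proof is a known fact about prime graphs (see \cite{CI}).

\begin{lemma}\label{lm:edit}
Suppose that $\Gamma_\nu$ is prime. Then $\nu$ has a child $M$ with $|M|\ge|\nu|/2$ such that the children adjacent to $M$ form a clique $\mathcal Y$, and the other children different from $M$ form an independent set $\mathcal X$. One can make $\Gamma_\nu$ path-free by adding edges between $\mathcal X$ and $\mathcal Y$ that amount to at most $2p_\nu$ new edges of $G$.
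\end{lemma}

\begin{proof}
Let $M$ be a vertex of $\Gamma_\nu$ that lies on no path. A component of the non-neighbors of $M$ with two or more vertices is not a module. So it contains adjacent $X,X'$ such that some neighbor $Y$ of $M$ is adjacent to $X$ and not to $X'$, and then $M,Y,X,X'$ is a path. Hence the non-neighbors of $M$ are independent, and by complementation its neighbors form a clique. Suppose that a second vertex $M'$ lies on no path, and, complementing if necessary, that $M'\not\sim M$. By what was just shown, each of $M,M'$ is adjacent to all neighbors of the other. So $\{M,M'\}$ is a module, which is impossible.

Every element of a child lying on a path of $\Gamma_\nu$ belongs to one of the $p_\nu$ paths, and these cover at most $4p_\nu\le|\nu|/2$ vertices. So $M$ exists and $|M|\ge|\nu|/2$.

Order $\mathcal Y$ by non-increasing number of neighbors in $\bigcup\mathcal X$. Join each $X\in\mathcal X$ to all members of $\mathcal Y$ that precede one of its neighbors. The neighborhoods of the members of $\mathcal X\cup\{M\}$ are now nested, so no path remains. Consider a new edge $xy$ of $G$, with $x\in\bigcup\mathcal X$. Then $x$ has a neighbor $y'$ in a later member of $\mathcal Y$. By the choice of the order, some $x'\in\bigcup\mathcal X$ is adjacent to $y$ and not to $y'$. Then $x',y,y',x$ is one of the $p_\nu$ paths, and each path arises in this way from at most two new edges.
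\end{proof}

Make these changes at all prime nodes, and call the resulting graph $G'$. The nodes are still modules and all the new quotients $\Gamma'_\nu$ are path-free, so $G'$ is path-free. We write $I'_\pi,C'_\pi$ for the sets defined by $G'$.

\begin{lemma}\label{lm:cost}
Let $\pi,\sigma$ be independent uniformly random orderings of a uniformly random $k$-element set $S$, and let $\omega_k$ be the probability that $I_\pi\cap C_\sigma\not\subset I'_\pi\cap C'_\sigma$. Then
$$\sum_{k=1}^n\omega_k\le64\sum_\nu\frac{p_\nu}{|\nu|}.$$
\end{lemma}

\begin{proof}
Fix $S$. The set $I'_\pi\cap C'_\sigma$ consists of a single element $j_0$, which is uniform in $S$. This follows by induction. For a disjoint union of two graphs, $j_0$ is the corresponding element of the part containing $\sigma_1$; for a join, of the part containing $\pi_1$.

For a node $\nu$, we have $j_0\in\nu$ exactly when the first element of $\nu\cap S$ in $\pi$ lies in $I'_\pi$ and the first one in $\sigma$ lies in $C'_\sigma$. Hence this event has probability $|\nu\cap S|/k$ and is independent of the orderings induced on $\nu\cap S$.

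Suppose that $j\in I_\pi\cap C_\sigma$ and $j\ne j_0$, and let $\nu$ be the smallest node containing $j$ and $j_0$. Order the children of $\nu$ that meet $S$ by their first elements. Let $I,C$ and $I',C'$ be the sets of children defined by these orderings in $\Gamma_\nu$ and $\Gamma'_\nu$. If a child $Y$ excludes a child $Z$, then the first element of $Y$ excludes all elements of $Z\cap S$. So the child containing $j$ lies in $I\cap C$, while the child containing $j_0$ is the only member of $I'\cap C'$. Thus $I\cap C\not\subset I'\cap C'$, and in particular $\Gamma_\nu$ is prime.

Use the notation of Lemma \ref{lm:edit}. Call a child \emph{early} if it precedes $M$ in $\pi$ or in $\sigma$; if $M$ misses $S$, all children meeting $S$ are early. We claim that some new edge joins two early children.

Suppose not. Then $M$ meets $S$, since otherwise the two quotients would agree on the children meeting $S$. Let $Z\in I\cap C$. In both quotients, $M$ excludes the members of $\mathcal Y$ that follow it in $\pi$, and dually those of $\mathcal X$ that follow it in $\sigma$. So $Z$ is early or equals $M$. If $Z\notin I'$, then some $Y\in I'$ excludes $Z$ in $\Gamma'_\nu$. This $Y$ precedes $M$ in $\pi$: if $Z$ follows $M$, then $Z\in\mathcal X$, so $Y\in\mathcal Y\cap I'$. Hence $Y$ and all its predecessors are early, and $Y$ excludes $Z$ in $\Gamma_\nu$ too, a contradiction. So $Z\in I'$, and dually $Z\in C'$. This contradicts $I\cap C\not\subset I'\cap C'$ and proves the claim.

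Consequently there is a new edge $xy\subset S$ at $\nu$ such that each of $x,y$ precedes all of $M\cap S$ in $\pi$ or in $\sigma$. For a given new edge, this has probability at most $F(\nu\cap S)$, where
$$F(U)=\frac{8\cdot\one\{x,y\in U\}}{(|M\cap U|+1)(|M\cap U|+2)} .$$
Let $W=|\nu|$. Take $S=S_k$ for a random ordering of $[n]$, and note that $|\nu\cap S_k|/k$ is the conditional probability, given $S_k$, that the $k$-th element lies in $\nu$. So the contribution of $xy$ to $\sum_k\omega_k$ is at most
$$\sum_k\E\Big[\frac{|\nu\cap S_k|}kF(\nu\cap S_k)\Big]=\sum_{r=1}^W\ \Av_{U\subset\nu,\,|U|=r}F(U)=(W+1)\int_0^1\E F(U_s)\,ds,$$
where $U_s$ contains each element of $\nu$ independently with probability $s$. By the binomial theorem, $\E F(U_s)\le8/((|M|+1)(|M|+2))$. So the contribution is at most $32/W$, and there are at most $2p_\nu$ new edges at $\nu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
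Let $H$ be the standard Hanner polytope of $G'$, and put $L=A\cap H$. For $S\ne\emptyset$ let $x^S$ be $1/\rho(S)$ times the average, over the orderings $\pi$ of $S$, of the restriction of $v_\pi$ to $I'_\pi$. Then $x^S\in L$, because $I'_\pi$ is independent in $G'$. By the dual of \eqref{eq:rem}, $x^S\le b^S$ coordinatewise.

Put $\Phi(S)=g(S)\,|L\cap\R^S_+|$, with $\Phi(\emptyset)=1$. The pyramids with apex $x^S$ over the sets $L\cap\R_+^{S-i}$ do not overlap, so $\Phi(S)\ge\Av_{i\in S}(x^S_i/b^S_i)\Phi(S-i)$. Hence
\begin{equation}\label{eq:rec}
(1-\Phi(S))_+\le\Av_{i\in S}(1-\Phi(S-i))_++\theta(S),\qquad\theta(S)=\Av_{i\in S}\Big(1-\frac{x_i^S}{b_i^S}\Big).
\end{equation}
By \eqref{eq:ab} and the dual of \eqref{eq:rem},
$$\theta(S)\le\rho(S)\ip{a^S}{b^S-x^S}\le\rho(S)-1+\Av_\pi\sum_{j\in S\setminus I'_\pi}a^S_j(v_\pi)_j .$$
The terms with $j\notin I_\pi$ are covered by Lemma \ref{lm:excl}. In the terms with $j\in I_\pi\setminus I'_\pi$, replace $a^S$ by $\Av_\sigma u_\sigma$; by \eqref{eq:rem} this costs at most $\rho(S)-1$. Since $\Av_\pi v_\pi\le\rho(S)b^S$, the resulting terms with $j\notin C_\sigma$ contribute at most
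$$\rho(S)-1+\Av_\sigma\sum_{j\in S\setminus C_\sigma}b^S_j(u_\sigma)_j,$$
which is covered by the dual of Lemma \ref{lm:excl}. The remaining terms have $j\in(I_\pi\setminus I'_\pi)\cap C_\sigma$. They add up to at most $\ip{u_\sigma}{v_\pi}\le1$ and occur only on the event of Lemma \ref{lm:cost}. Therefore
$$\E\theta(S_k)\le3\delta+46n^2\delta+\omega_k .$$
Iterating \eqref{eq:rec} and using Lemmas \ref{lm:paths} and \ref{lm:cost}, we obtain
$$1-\Phi([n])\le\varepsilon:=26000\,n^3\delta\le\tfrac12 .$$

Now $\Phi([n])=(1+\delta)|K\cap H|/|K|$. The event in Lemma \ref{lm:cost} is self-dual, so the same argument applies to $K^\circ$ and $H^\circ$. Thus
$$|K\cap H|\ge\frac{1-\varepsilon}{1+\delta}|K|,\qquad|K^\circ\cap H^\circ|\ge\frac{1-\varepsilon}{1+\delta}|K^\circ| .$$
Since $(1+\delta)|H||H^\circ|=|K||K^\circ|$, the second inequality gives $|H|\le|K|/(1-\varepsilon)$. With the first one, this yields $|K\triangle H|\le(4\varepsilon+2\delta)|K|$. The estimate for the polars follows in the same way.
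\end{proof}

\section{Optimality of the dependence on the dimension}

Let $n=N+4$, and use coordinates $\xi_1,\dots,\xi_{n-2},y_1,y_2$. Define
$$K=\{|\xi_m|\le r_m(y)\text{ for all }m\},$$
where
$$r_1=1-|y_1|,\qquad r_2=1-|y_2|,\qquad r_m=1-|y_1|-|y_2|\quad(m\ge3).$$
The graph of $K$ is the path $\xi_1,y_1,y_2,\xi_2$ together with $N$ vertices joined to $y_1$ and $y_2$. It is perfect, so the vertices of $A=K\cap\R^n_+$ are the indicator vectors of its independent sets \cite{Ch}. Hence $A^*$ is given by $\sum_m\xi_m\le1$, $\xi_1+y_2\le1$, $\xi_2+y_1\le1$, and
$$|A|=N!\,|A^*|=\int_{\substack{s,t\ge0\\ s+t\le1}}(1-s)(1-t)(1-s-t)^N\,ds\,dt=\frac{N!\,(N^2+5N+5)}{n!}.$$
Since $(N^2+5N+5)^2-1=(N+1)(N+2)(N+3)(N+4)$, the deficit is as stated in Theorem \ref{thm:sharp}. It remains to show that $K$ is far from every $\ell_\infty$ sum and every $\ell_1$ sum of Hanner polytopes.

\begin{proof}[\bf Proof of Theorem \ref{thm:sharp}]
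Suppose that along a sequence $n\to\infty$ there are Hanner polytopes $H$ with $\dV(K,H)=o(1/n)$. Choose $\tau$ with $n^{-2}\le\tau=o(1/n)$ and $\dV(K,H)=o(\tau)$. Let $X$ and $X'$ be uniform in $K$ and $H$, so that their total variation distance is $o(\tau)$.

Under the law of $X$ we have $\xi_m=r_mU_m$, where the $U_m$ are uniform in $[-1,1]$ and independent of each other and of $y$. The vector $ny$ has a bounded density and converges to a pair of independent two-sided exponential variables.

For a linear functional $w$ put $\|w\|=(\E w(X)^2)^{1/2}$; estimates such as $w=O(\tau)$ refer to this norm. The coordinates are orthogonal, with $\|\xi_m\|\asymp1$ and $\|y_i\|\asymp1/n$. By log-concavity, $\|w\|\asymp(\E w(X')^2)^{1/2}$ uniformly in $w$.

Write $H$ as an $\ell_\infty$ or $\ell_1$ sum of $H_1$ and $H_2$, with projections $P_1,P_2$. The involution $\Lambda=P_1-P_2$ preserves $H$. So composition with $\Lambda$, $P_1$ or $P_2$ is uniformly bounded in $\|\cdot\|$.

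Let $\mathcal U$ be the set of the facet functionals $\pm\xi_1\pm y_1$, $\pm\xi_2\pm y_2$ and $\pm\xi_m\pm y_1\pm y_2$, $m\ge3$. For $u\in\mathcal U$ we have $u(X)\le1$ and $\Pb(u(X)>1-\tau)\ge\tau/8$. Hence both $Z=u(X')$ and $Z=u(\Lambda X)$ satisfy
\begin{equation}\label{eq:edge}
\Pb(Z>1)=o(\tau),\qquad\Pb(Z>1-\tau)\ge\tau/9 .
\end{equation}
On the other hand, if $Z$ has an $L$-Lipschitz density, then
\begin{equation}\label{eq:lip}
\Pb(Z>1-\tau)\le2\Pb(Z>1)+L\tau^2 .
\end{equation}
For a sum of two independent log-concave variables with standard deviations $s_1,s_2$, one can take $L=2/(s_1s_2)$.

\medskip
\noindent{\bf CASE I:} \emph{$H$ is an $\ell_\infty$ sum.} Then $P_1X'$ and $P_2X'$ are independent. By \eqref{eq:edge} and \eqref{eq:lip}, for every $u\in\mathcal U$ one of $uP_1,uP_2$ is $O(\tau)$. Functionals with the same term $\pm\xi_m$ differ by $O(1/n)$, so the same projection works for all of them. It then works for $\xi_m$ and for the $y_i$ that accompany $\xi_m$. Since $\|y_i\|/\tau\to\infty$, both projections cannot work for the same $y_i$. So one projection $P$ satisfies $wP=O(\tau)$ for all $n$ coordinates $w$. Its trace is then at most $\sum_w\|wP\|/\|w\|=O(n\tau)=o(1)$, which is impossible.

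\medskip
\noindent{\bf CASE II:} \emph{$H$ is an $\ell_1$ sum.} We first show that for $u\in\mathcal U$ the functional
$$w=u\Lambda=\sum_m\alpha_m\xi_m+\ip\beta y$$
is within $O(\tau)$ of $\mathcal U$. The variable $w(X)$ converges in law to $U_1$, and it differs by $o(1)$ in $L^2$ from $\sum\alpha_mU_m+\ip\beta y$. As the limit is bounded, $\beta=o(n)$ and $\sum\alpha_m^2\asymp1$.

Condition on $y$, discarding the exponentially unlikely event that some $r_m<1/2$. Apply \eqref{eq:lip} to every partition of the $\xi_m$ into two groups. By \eqref{eq:edge}, all the coefficients except one, say $\alpha_m$, together have Euclidean norm $O(\tau)$. Thus $w=\alpha_mr_mU_m+\ip\beta y+V$, where, given $y$, the variable $V$ is symmetric, independent of $U_m$, and has variance $O(\tau^2)$. Put $\Theta=|\alpha_m|r_m+\ip\beta y-1$. Then, with absolute constants $c_1,c_2>0$,
$$\Pb(w>1\mid y)\ge c_1\min(\Theta_+,1),\qquad\Pb(w>1-\tau\mid y)\le c_2\min\big(1,\E[(\Theta+\tau+V)_+\mid y]\big).$$
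So \eqref{eq:edge} gives $\E\min(\Theta_+,1)=o(\tau)$ and, for every fixed $B\ge2$,
$$\tau/9\le o(\tau)+O(\tau/B)+O(\tau)\,\Pb(|\Theta|<B\tau).$$
Hence, for a large constant $B$, the last probability is bounded below. On each quadrant $\Theta$ is an affine function of $ny$, so on some quadrant all its coefficients are $O(\tau)$. This says precisely that $w$ is within $O(\tau)$ of $\mathcal U$.

The members of $\mathcal U$ are at mutual distances at least of order $1/n$. So, up to errors $O(\tau)$, $\Lambda$ permutes $\mathcal U$, and it maps each group with a common term $\pm\xi_m$ onto another such group. Taking averages and differences within groups, we get
$$\xi_m\Lambda=\pm\xi_{m'}+O(\tau),$$
and for $m\in\{1,2\}$ also $m'\in\{1,2\}$ and $y_m\Lambda=\pm y_{m'}+O(\tau)$.

In fact $m'=m$. Multiply $X'$ by an independent Gamma variable of shape $n+1$ and scale $1/n$, which tends to $1$ in probability. The resulting density is proportional to $e^{-n\|x\|_H}$, so the two projections become independent. If $m'\ne m$, applying $\xi_mP_1$ and $\xi_mP_2$ would show in the limit that $U_1+U_2$ and $U_1-U_2$ are independent, which is false.

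Let $k=\dim H_1\le n/2$. We claim that $\xi_mP_1=O(\tau)$ for every $m$. Otherwise $w=\xi_mP_1$ satisfies $w-\xi_m=O(\tau)$. With $s=n^{-2/3}$, Chebyshev's inequality gives
$$\Pb(|w(X')|>1+s)=o(s),\qquad\Pb(|w(X')|>1-3s)\ge s/2 .$$
But $P_1X'=\vartheta Y$, where $Y$ is uniform in $H_1$ and $\vartheta$ is an independent Beta$(k+1,n-k)$ variable. Here $\log\vartheta$ is log-concave with variance $\sum_{i=k+1}^ni^{-2}\ge1/(2n)$, and $\log|w(Y)|$ has density at most $1$. So $\log|w(X')|$ has an $O(\sqrt n)$-Lipschitz density. Since $\sqrt n\,s\to0$, this contradicts the two estimates, as in \eqref{eq:lip}.

Computing the trace of $P_1$, we see that $k$ is the number of indices $i$ with $y_iP_1=y_i+O(\tau)$. So $k\le2$. A parallelogram is the $\ell_1$ sum of two segments, so we may choose the decomposition with $k=1$, say $H_1=[-e,e]$. For this decomposition one index $i$ has $y_iP_1=O(\tau)$, and $u=\xi_i+y_i\in\mathcal U$ satisfies $uP_1=O(\tau)$.

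Write $X'=te+(1-|t|)Y$, where $Y$ is uniform in $H_2$ and $t$ is independent of $Y$, with density $\frac n2(1-|t|)^{n-1}$. Then $u(e)=O(n\tau)=o(1)$. If $u(X')>1-\tau$ and $|t|\ge4\tau$, then moving $t$ towards $0$ by $4\tau$ raises $u(X')$ above $1$ and does not decrease the density. Hence
$$\Pb(u(X')>1-\tau,\ |t|\ge4\tau)\le\Pb(u(X')>1)=o(\tau).$$
Finally, $u(Y)$ is log-concave with variance of order $1$, so it has a bounded density, and
$$\Pb(1-\tau<u(X')\le1,\ |t|<4\tau)=O(n\tau^2)=o(\tau).$$
Together these estimates contradict \eqref{eq:edge}.
\end{proof}

\end{document}
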